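\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bI}{\mathbf I}
\newcommand{\cK}{\mathcal K}
\newcommand{\de}{\boldsymbol{\delta}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Obstructions to combinatorial constructions]{Obstructions to a combinatorial construction of simple Gelfand-Tsetlin modules for $\gl_n$}
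\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that simple Gelfand-Tsetlin $\gl_n$-modules cannot all be constructed by efficiently computable conditions on tableaux and formulas for the action, unless the polynomial hierarchy collapses. Both parts of such a construction fail, already for simple highest weight modules of regular integral weight. Deciding whether a tableau occurs in the module is NP-hard. Permanents of arbitrary $0/1$ matrices appear as invariants of two-dimensional Gelfand-Tsetlin weight spaces. As a consequence, the matrix coefficients of the Chevalley generators are \#P-hard in every basis compatible with the Gelfand-Tsetlin subalgebra.
\end{abstract}
\maketitle

\section{Introduction}

Gelfand and Tsetlin \cite{GT} described each simple finite dimensional $\gl_n$-module by two pieces of data: inequalities, which select the tableaux forming a basis, and rational functions of the entries, which give the action of the generators. The basis diagonalizes the Gelfand-Tsetlin subalgebra $\Gamma\subset U(\gl_n)$. Modules on which $\Gamma$ acts locally finitely are called Gelfand-Tsetlin modules \cite{DFO}, and they include all highest weight modules. Futorny, Ramirez and Zhang \cite{FRZ} single out the explicit construction of the simple ones as the main open problem of the theory.

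One line of work changes the inequalities. It goes back to Gelfand and Graev \cite{GG}, and leads in \cite{FRZ} to a large family of simple modules, each given by a short list of relations and the classical formulas. A second line changes the formulas, adding derivatives of tableaux to allow multiplicities greater than one \cite{FGR,RZ,EMV,FGRZ}. It produces large modules having the simple ones as subquotients. Simple modules were then classified by means of KLRW algebras \cite{KTWWY,We1}. Silverthorne and Webster \cite{SW} showed that all of them are canonical modules in the sense of \cite{EMV}, gave an algorithm for their multiplicities, and found bases of Verma modules compatible with $\Gamma$. No general construction by tableaux and formulas has emerged. It is remarked in \cite{KTWWY} that the link with Kazhdan-Lusztig theory makes a fully explicit picture unlikely.

We prove an obstruction to every such construction. In the spirit of \cite{Pak}, we use complexity theory to give a meaning to the word explicit: conditions and formulas should be computable in polynomial time, as they are in \cite{GT} and \cite{FRZ}. Write $V(\lambda)$ for the simple module of highest weight $\lambda$. Our first result concerns the conditions.

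\medskip
\noindent{\bf Theorem I.} {\it There are regular integral weights $\lambda^{(m)}$ of $\gl_n$, with $n$ polynomial in $m\geq3$, and a polynomial time algorithm assigning to each $3$-CNF formula $\psi$ in $m$ variables a noncritical tableau $L_\psi$, such that $L_\psi$ lies in the Gelfand-Tsetlin support of $V(\lambda^{(m)})$ if and only if $\psi$ is satisfiable.}
\medskip

The module depends only on $m$. So unless the polynomial hierarchy collapses, the supports of these modules are not described by polynomially many relations, or by Boolean circuits of polynomial size, even if these are chosen separately for each module.

Formulas depend on a basis, so to obstruct them we need invariants of the module itself. Let $M(L)$ be the Gelfand-Tsetlin weight space of a module $M$ at a noncritical tableau $L=(l_{ki})$. The entries of a tableau are local coordinates on the spectrum of $\Gamma$, and they act on $M(L)$ as $l_{ki}+\eta_{ki}$ with $\eta_{ki}$ nilpotent. For an $m\times(m+1)$ matrix $A$, let $A^{(j)}$ be obtained by deleting column $j$.

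\medskip
\noindent{\bf Theorem II.} {\it For each $m\geq1$ there are a regular integral weight $\mu^{(m)}$ of $\gl_n$, $n=O(m^4)$, and indices $N,a_1,\dots,a_{m+1}$ with the following property. Let $M=V(\mu^{(m)})$ and let $A$ be an $m\times(m+1)$ matrix with entries $0,1$ such that some $\per A^{(j)}$ is nonzero. One can compute in polynomial time a noncritical tableau $L_A$ such that $\dim M(L_A)=2$ and
$$\eta_{N+1,a_j}=\per A^{(j)}\cdot\nu\qquad(1\leq j\leq m+1)$$
for one nonzero nilpotent operator $\nu$ on $M(L_A)$.}
\medskip

By a {\it tableaux basis} of $M$ we mean any union of numbered bases of the spaces $M(L)$. This covers bases of tableaux and of derivative tableaux, in any normalization.

\medskip
\noindent{\bf Theorem III.} {\it Choose an arbitrary tableaux basis in each $V(\mu^{(m)})$. The permanent of an $m\times m$ matrix with entries $0,1$ can be computed from polynomially many matrix coefficients of $E_{N,N+1}$ and $E_{N+1,N}$, by polynomially many arithmetic operations and zero tests. If the coefficients are rational, computing them is \#P-hard. In particular they are not computed by circuits of polynomial size unless the polynomial hierarchy collapses.}
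\medskip

The tableaux involved are noncritical and have multiplicity two, the first case beyond the multiplicity one setting of \cite{FRZ}. The theorems do not exclude formulas containing sums of exponential length, or bases unrelated to $\Gamma$. Nor do they decide whether Gelfand-Tsetlin multiplicities have a positive counting rule.

The proofs use the geometric description of Gelfand-Tsetlin weight spaces from \cite{KTWWY,We1,We2}; see also \cite{Na}. We compute these spaces from Euler classes on smooth fibres of Bott-Samelson maps. That method is due to Williamson \cite{Wi1,Wi2}, who used it to find large torsion in intersection cohomology. Our main tool is a family of such fibres indexed by two-dimensional arrays (Proposition \ref{fibre}), whose Euler classes can be programmed. A $2\times2$ array gives the pattern of the Kashiwara-Saito singularity \cite{KS}.

\section{Notation and conventions}

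The ground field is $\C$, and cohomology has complex coefficients. The $E_{ij}$ are the matrix units of $\gl_n$, and $U=U(\gl_n)$. A tableau is an array $L=(l_{ki})_{1\leq i\leq k\leq n}$, and $\de^{ki}$ has a single nonzero entry $1$, in position $(k,i)$. We call $L$ {\it noncritical} if the entries in each row are distinct. Rows of integral tableaux are written in weakly decreasing order. An integral tableau is {\it spaced} if any two of its entries differ by at least $3$. All weights and tableaux that we construct have entries $O(n^3)$, so our results hold for unary input. Clauses of a $3$-CNF formula involve three distinct variables.

Let $\Fl_N$ be the variety of complete flags $G=(G^a)$ in $\C^N$ and $E=(\C^a)$ the standard flag. Let $B$ be its stabilizer and $B^-$ the opposite Borel subgroup. For $w\in S_N$, the subspace $(wE)^a$ is spanned by the standard basis vectors numbered $w(1),\dots,w(a)$. Put $X_w=\overline{BwE}$ and let $\IC_w$ be its intersection cohomology complex.

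Let $K$ be a direct sum of shifts of the complexes $\IC_z$. Let $i$ be the inclusion of the point $wE$ in the transversal slice $S=B^-wE$. The {\it multiplicity space} of $\IC_w$ in $K$ is
$$\Mult_w(K)=\operatorname{Im}\big(H^*(i^!(K|_S))\to H^*(i^*(K|_S))\big).$$
It is functorial in $K$. For $K=\IC_z$ it is $\C$ if $z=w$ and $0$ otherwise.

For a sequence $\bI=(I_1,\dots,I_r)$ of subsets of $\{1,\dots,N-1\}$, called {\it steps}, put
$$Y(z,\bI)=\{(G_0,\dots,G_r)\mid G_0\in X_z,\ G_t^a=G_{t-1}^a\text{ for }a\notin I_t\}.$$
This is an iterated flag bundle over $X_z$. Let $K(z,\bI)$ be the direct image of its intersection cohomology complex under the map $p$ given by $G_r$. By the decomposition theorem it is a sum of shifts of complexes $\IC_w$. Up to a shift, its class in the Hecke algebra is $b_zb_{w_1}\cdots b_{w_r}$. Here $b_w$ is the Kazhdan-Lusztig basis and $w_t$ is the longest element of $\langle s_a\mid a\in I_t\rangle$. Recall from \cite{KL} that for a simple reflection $s$,
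\begin{equation}\label{KL}
b_wb_s=\begin{cases}(v+v^{-1})b_w,&ws<w,\\ b_{ws}+\sum_{z<w,\ zs<z}\mu(z,w)b_z,&ws>w,\end{cases}
\end{equation}
where $\mu(z,w)\geq0$, and $\mu(z,w)=1$ if $w$ covers $z$. There is a similar formula for $b_sb_w$. It implies that if $sz<z$, then every $b_w$ occurring in a right multiple of $b_z$ satisfies $sw<w$.

\section{Gelfand-Tsetlin modules and flag varieties}

\subsection{Gelfand-Tsetlin formulas}
The algebra $\Gamma$ is generated by the centres of $U(\gl_k)$, $k\leq n$. As in \cite{FRZ}, we identify it with the polynomials in the entries of a tableau that are symmetric in each row. A tableau $L$ defines a maximal ideal $\mathsf m_L$, and $M(L)$ consists of the vectors of $M$ killed by a power of $\mathsf m_L$. The {\it support} of $M$ is the set of $L$ with $M(L)\neq0$. If $L$ is noncritical, a rational function $f$ regular at $L$ defines an operator $f(L+\eta)$ on $M(L)$.

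The Gelfand-Tsetlin formulas are
\begin{align*}
E_{k,k+1}T(R)&=-\sum_{i=1}^k\frac{\prod_{j}(r_{ki}-r_{k+1,j})}{\prod_{j\neq i}(r_{ki}-r_{kj})}\,T(R+\de^{ki}),\\
E_{k+1,k}T(R)&=\sum_{i=1}^k\frac{\prod_{j}(r_{ki}-r_{k-1,j})}{\prod_{j\neq i}(r_{ki}-r_{kj})}\,T(R-\de^{ki}),\\
E_{kk}T(R)&=\Big(k-1+\sum_ir_{ki}-\sum_ir_{k-1,i}\Big)T(R).
\end{align*}
They define modules spanned by generic tableaux, on which $\Gamma$ acts by evaluation \cite{DFO,FRZ}. The sum of these modules is faithful over $U$ \cite{FO}. For fixed $k<n$ put
$$\varphi_i(R)=-\frac{\prod_j(r_{ki}-r_{k+1,j})\prod_j(r_{ki}+1-r_{k-1,j})}{\prod_{j\neq i}(r_{ki}-r_{kj})(r_{ki}+1-r_{kj})}.$$
This function is regular and nonzero at spaced tableaux.

\begin{lemma}\label{blocks}
Let $M$ be a highest weight module and $L$ a spaced tableau. Let $P_i\colon M(L)\to M(L+\de^{ki})$ and $Q_i\colon M(L+\de^{ki})\to M(L)$ be the components of $E_{k,k+1}$ and $E_{k+1,k}$. Then $Q_iP_i=\varphi_i(L+\eta)$.
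\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$ set $g=E_{k+1,k}\gamma E_{k,k+1}$ and $f(R)=\sum_j\gamma(R+\de^{kj})\varphi_j(R)$. In a generic module, $gT(R)$ equals $f(R)T(R)$ plus a combination of the tableaux $T(R+\de^{ka}-\de^{kb})$, $a\neq b$. The shift by $\de^{ka}-\de^{kb}$ changes $c=\sum_jr_{kj}^2\in\Gamma$ by $2(r_{ka}-r_{kb}+1)$. Consider
$$\theta(t)=\prod_{a\neq b}\big(2(r_{ka}-r_{kb}+1)-t\big)\in\Gamma[t].$$
The function $\theta(0)f$ is symmetric, and its only possible poles are simple ones along $r_{ka}=r_{kb}$. Hence it lies in $\Gamma$. Letting the coefficients of $\theta$ act by right multiplication, we get $\theta(\ad c)(g)=\theta(0)f$ on generic modules, and therefore in $U$.

On $\operatorname{End}M(L)$ the operator $\ad c$ is nilpotent and $\theta(0)$ is invertible. So $\theta(\ad c)$ is invertible there. Since $f(L+\eta)$ commutes with $c$, the component $M(L)\to M(L)$ of $g$ equals $f(L+\eta)$. Now choose $\gamma$ congruent to $1$ modulo a high power of $\mathsf m_{L+\de^{ki}}$. Choose it also congruent to $0$ modulo high powers of the finitely many other maximal ideals that come from some $L+\de^{kj}$ or occur in $E_{k,k+1}M(L)$. The statement follows.
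\end{proof}

\subsection{Geometric description of weight spaces}
Fix integers $\chi_1>\dots>\chi_n$. For an integral tableau $L$ with top row $\chi$, let $Y_L$ be the variety of decreasing filtrations $(F_k(t))_{t\in\mathbb Z}$ of $\C^k\subset\C^n$, $1\leq k\leq n$, such that
$$\dim F_k(t)=\#\{i\mid l_{ki}\geq t\},\qquad F_k(t)\subset F_{k+1}(t).$$
It is smooth and projective, and $F_n$ defines a map $p_L\colon Y_L\to\Fl_n$. If $L$ is noncritical, each $F_k$ is a complete flag $(F_k^a)$, and the conditions read
\begin{equation}\label{incidence}
F_k^a\subset F_{k+1}^{q_k(a)},\qquad q_k(a)=\#\{j\mid l_{k+1,j}\geq l_{ka}\}.
\end{equation}

\begin{theorem}[\cite{KTWWY,We1,We2,SW}]\label{geometry}
For each $w\in S_n$ there is a simple Gelfand-Tsetlin module $M_w$, supported on integral tableaux with top row $\chi$, such that $M_w(L)\simeq\Mult_w(p_{L*}\C)$ for every such $L$. If $L$ is noncritical, $\eta_{ki}$ acts by the cup product with $c_1(F_k^i/F_k^{i-1})$, up to a sign depending only on $k$.
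\end{theorem}

We indicate how to read this from the references. Integral Gelfand-Tsetlin modules with top row $\chi$ are equivalent to nilpotent modules over a KLRW algebra. Weight spaces correspond to idempotents, and the $\eta_{ki}$ correspond to dots (\cite[Theorem A]{We2}, \cite[\S2]{SW}). This algebra is the equivariant Ext algebra of the direct images from quiver flag varieties over $\bigoplus_k\Hom(\C^k,\C^{k+1})$, with dots acting by Chern classes \cite{We1,We2}. Its simple nilpotent modules are the multiplicity spaces \cite[\S8.6]{CG}. The quiver flag varieties are defined like $Y_L$, with arbitrary maps in place of the inclusions $\C^k\subset\C^{k+1}$. Theorem \ref{geometry} is the case of orbits in the open set of injective maps, whose quotient stack is $B\backslash\Fl_n$. The direction in which the entries are ordered is immaterial, since reflecting diagrams gives an isomorphic algebra.

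\begin{lemma}\label{highest}
We have $M_w\simeq V(\lambda)$, where $\lambda_j=\chi_{w^{-1}(j)}+j-1$.
\end{lemma}

\begin{proof}
Put $\kappa_j=\chi_{w^{-1}(j)}$. If $M_w(L)\neq0$, then $wE$ is in the image of $p_L$. Since $F_k(t)\subset\C^k\cap F_n(t)$, we get $\#\{i\mid l_{ki}\geq t\}\leq\#\{j\leq k\mid\kappa_j\geq t\}$ for all $t$. Hence $\sum_il_{ki}\leq\kappa_1+\dots+\kappa_k$.

Let $L_0$ have the entries $\kappa_1,\dots,\kappa_k$ in row $k$. Then $p_{L_0}$ has image $X_w$ and is bijective over $BwE$, so $M_w(L_0)\neq0$. This space has weight $\lambda$. The inequalities above show that every $E_{k,k+1}$ kills it.
\end{proof}

\begin{proposition}\label{realization}
Let $x\in S_N$, $\bI=(I_1,\dots,I_r)$ and $n=N+r$. One can compute in polynomial time a regular integral weight $\lambda$ of $\gl_n$, depending only on $x$ and $n$, and a spaced tableau $L$ with the following properties for $M=V(\lambda)$.
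\begin{itemize}
\item[(i)] $M(L)\simeq\Mult_xK(1,\bI)$, and $\dim M(L+\de^{ki})=\dim M(L)$ for $k<n$.
\item[(ii)] For $a\leq N$ and $t\geq1$, the operator $\eta_{N+t,a}$ acts by $\pm c_1(G_t^a/G_t^{a-1})$, with sign depending only on $t$. All other $\eta_{ka}$ are zero.
\end{itemize}
\end{proposition}

\begin{proof}
Take $\chi_a=-3n^2a$, and let $\lambda$ correspond to $x\in S_N\subset S_n$ by Lemma \ref{highest}. Set $q_k(a)=a$ for $k<N$, and
$$q_{N+t-1}(a)=\min\{b\geq a\mid b\notin I_t\}.$$
Each $q_k$ is weakly increasing, with values in $\{1,\dots,k\}$. Going down from the top row, choose distinct real entries, decreasing along rows, with $l_{ka}$ between the entries numbered $q_k(a)$ and $q_k(a)+1$ of row $k+1$. Only their relative order has to be recorded. There is room to replace them by multiples of $3$ in the same order, keeping the top row. This gives $L$.

For these $q_k$, the conditions \eqref{incidence} say that $F_k^a=\C^a$ if $k\leq N$ or $a\geq N$, and that $F_{N+t}^a=F_{N+t-1}^a$ for $a\notin I_t$, $a<N$. Thus $Y_L=Y(1,\bI)$, mapping to $\Fl_N\subset\Fl_n$. Since $L$ is spaced, $Y_{L+\de^{ki}}=Y_L$. Now apply Theorem \ref{geometry}.
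\end{proof}

\section{Arrays and their fibres}

\subsection{Arrays and contacts}

\begin{definition}
An {\it array} is a finite set of {\it cells} $c=(i,j)\in\mathbb Z^2$, each carrying a space $D_c$ of dimension $2$ or $3$ with an ordered basis. The cells with a given $i$ form a {\it band}, and those with a given $j$ form a {\it column}. A {\it horizontal} (respectively {\it vertical}) {\it contact} is a pair $(c,c')$ such that $c'$ is the next cell after $c$ in a band (respectively a column).
\end{definition}

Identify $\bigoplus_cD_c$ with $\C^N$ by listing the cells band by band. Listing them column by column gives a flag $\pi E$, where $\pi\in S_N$. Let $W_{\rm cell}\subset W_{\rm band}$ be the Young subgroups preserving each cell and each band. Let $w_\circ$ be the longest element of $W_{\rm cell}$. The two orders agree on each band, so $\ell(w\pi)=\ell(w)+\ell(\pi)$ for $w\in W_{\rm band}$.

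Let $A_c$ and $A'_c$ be the sums of the cell spaces up to and including $D_c$ in the first and in the second order. For a set $\cK$ of contacts put
\begin{align*}
I^h&=\{\dim A_c\mid(c,c')\in\cK\text{ is horizontal}\},\\
I^v&=\{\dim A'_c\mid(c,c')\in\cK\text{ is vertical}\}.
\end{align*}
Neither set contains two consecutive numbers. Let $J$ be the set of $a\in\{1,\dots,N-1\}$ different from all $\dim A'_c$. Fix a reduced expression $\pi=s_{j_1}\cdots s_{j_\ell}$ and define
$$\bI(\cK)=(I^h,\{j_1\},\dots,\{j_\ell\},I^v,J).$$
The number of steps does not depend on $\cK$.

For $y\in W_{\rm cell}$, the variety $X_y$ is a product of Schubert varieties in the flag varieties of the $D_c$. It is smooth because $\dim D_c\leq3$. Its points are families of flags $\phi_c$ in $D_c$. Put
$$\alpha_c=-c_1(\phi_c^1),\qquad\beta_c=c_1\big(D_c/\phi_c^{\dim D_c-1}\big),\qquad e_\cK=\prod_{(c,c')\in\cK}(\beta_c+\alpha_{c'}).$$
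A two-dimensional cell is {\it on} if its factor of $X_y$ is $\PP^1$, and {\it off} if that factor is a point. For such a cell we write $h_c=\alpha_c=\beta_c$. This is the class of a point if the cell is on, and zero if it is off.

\subsection{The fibre}
Call a band {\it active} if it contains a horizontal contact from $\cK$.

\begin{proposition}\label{fibre}
Let $u\in W_{\rm band}$ be minimal in $uW_{\rm cell}$ and trivial on the active bands, and put $x=uw_\circ\pi$. Let $z\in W_{\rm band}$ preserve each cell of each active band.
\begin{itemize}
\item[(i)] If $\Mult_xK(z,\bI(\cK))\neq0$, then $u\leq z$, and every left descent of $z$ is a left descent of $uw_\circ$.
\item[(ii)] If $z=uy$ with $y\in W_{\rm cell}$, then the fibre of $Y(z,\bI(\cK))$ over $xE$ is $X_y$, and
$$\Mult_xK(z,\bI(\cK))\simeq e_\cK\cdot H^*(X_y).$$
Cohomology classes of $Y(z,\bI(\cK))$ act through their restrictions to $X_y$.
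\end{itemize}
\end{proposition}

\begin{proof}
Write $Y=Y(z,\bI(\cK))$ and $F=p^{-1}(xE)$. Let $R_i$ be the sum of the bands with index at most $i$, and $C_j$ the sum of the columns with index at most $j$. For a point of $F$ put
$$H=u^{-1}G_1,\qquad H'=u^{-1}G_{\ell+1},\qquad H''=u^{-1}G_{\ell+2}.$$
The flag $H$ contains all $R_i$, since $u,z\in W_{\rm band}$ and the step $I^h$ does not move these subspaces. The flag $H''$ contains all $A'_c$, since $w_\circ\pi E$ does and the step $J$ does not move them. Hence $H'$ contains all $C_j$. The relative position of $H$ and $H'$ is at most $\pi$, that is,
\begin{equation}\label{rank}
\dim(H^a\cap H'^{\,b})\geq\dim(E^a\cap(\pi E)^b)\quad\text{for all }a,b.
\end{equation}

Let $c=(i,j)$ and $a=\dim A_c$. Then $R_{i-1}\subset H^a\subset R_i$. By \eqref{rank},
$$\dim(H^a\cap C_j)\geq\dim(A_c\cap C_j)=\dim(R_i\cap C_j).$$
So $H^a$ contains $R_{i-1}+(R_i\cap C_j)=A_c$, and therefore equals it. Exchanging bands and columns shows that $H'$ contains all $A'_c$. Thus $H$ and $H'$ are given by flags $\phi_c$ and $\phi'_c$ in the spaces $D_c$. Applying \eqref{rank} to the members given by $\phi_c^t$ and $\phi_c'^{\,t}$ yields $\dim(\phi_c^t\cap\phi_c'^{\,t})\geq t$. Hence $\phi_c=\phi'_c$.

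We conclude that $(H,H')=(gE,g\pi E)$ for some $g\in\prod_cGL(D_c)$. As the expression for $\pi$ is reduced, the intermediate flags are unique: $G_{t+1}=ugs_{j_1}\cdots s_{j_t}E$. Also $H''=H'$, because these flags could differ only at the members $A'_c$. Similarly $G_0=G_1$, because both contain $A_c$ for every cell $c$ of an active band. Conversely, every such $g$ with $ugE\in X_z$ gives a point of $F$.

If $F$ is nonempty, then $X_z$ meets a cell $BuwE$ with $w\in W_{\rm cell}$, and so $u\leq z$. A left descent $s$ of $z$ lies in $W_{\rm band}$. If $\IC_x$ occurs in $K(z,\bI(\cK))$, then $sx<x$, which means $suw_\circ<uw_\circ$. This proves (i).

Let $z=uy$. By minimality of $u$, the condition $ugE\in X_z$ means $gE\in X_y$. So $F$ is an embedded copy of $X_y$. The cells $BuwE$ with $w\leq y$ form an open subset of $X_z$ isomorphic to $\C^{\ell(u)}\times X_y$. Hence $Y$ is smooth along $F$. Put $Y_S=p^{-1}(B^-xE)$. By $B$-equivariance, $p^{-1}(xB^-E)\simeq\C^{\ell(x)}\times Y_S$. So $Y_S$ is smooth along $F$ too, and the normal bundle $\mathcal N$ of $F$ in $Y_S$ has rank
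$$\big(\ell(u)+\ell(y)+|\cK|+\ell(\pi)+\ell(w_\circ)\big)-\ell(x)-\ell(y)=|\cK|.$$

Modulo trivial bundles, the class of $\mathcal N$ in $K$-theory is the sum of the relative tangent bundles of the steps, restricted to $F$. These are as follows.
\begin{itemize}
\item The step $J$ gives a trivial bundle, since the last flag is constant on $F$.
\item The step $\{j_t\}$ gives $\Hom$ between the two lines of the form $\phi_c^a/\phi_c^{a-1}$ that it exchanges. Each pair of lines whose order is reversed by $\pi$ occurs once. So these steps add up to $\sum\Hom(D_{c'},D_c)$, over the pairs $c<c'$ whose order is reversed. This class is trivial.
\item The steps $I^h$ and $I^v$ give one line bundle $\Hom(D_c/\phi_c^{\dim D_c-1},\phi_{c'}^1)$ for each $(c,c')\in\cK$. Its first Chern class is $-\beta_c-\alpha_{c'}$.
\end{itemize}
Therefore the Euler class $c_{|\cK|}(\mathcal N)$ is $\pm e_\cK$. By base change, the multiplicity space is the image of $H^*(Y_S,Y_S\setminus F)\to H^*(F)$. Under the Thom isomorphism this map is multiplication by the Euler class. This proves (ii).
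\end{proof}

\begin{example}
Take a $2\times2$ array of two-dimensional cells, all on, with all four contacts. Then $e_\cK=(h_1+h_2)(h_3+h_4)(h_1+h_3)(h_2+h_4)$ is twice the class of a point of $(\PP^1)^4$, and the multiplicity space is one-dimensional.
\end{example}

\subsection{Adders}
A contact contributes a sum of two classes to $e_\cK$. The following bands produce longer sums. Let $\Sigma\subset\Fl_3$ be the Schubert surface of flags whose plane contains the first basis vector. On $\Sigma$ we have $\int\alpha^2=\int\alpha\beta=1$.

\begin{definition}
An {\it adder} is a band with $q\geq2$ cells, of dimensions $2,3,\dots,3,2$, together with the Schubert variety $X=\PP^1\times\Sigma^{q-2}\times\PP^1$.
\end{definition}

The variety $X$ is obtained from the standard flag in two steps. The first moves the line in each end cell and the plane in each inner cell. The second moves the line in each inner cell. The projection of the resulting variety to $X$ is an isomorphism.

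\begin{lemma}\label{adder}
For an adder and indeterminates $t_1,\dots,t_q$ we have
$$\int_X\ \prod_{j=1}^{q-1}(\beta_j+\alpha_{j+1})\prod_{j=1}^q(t_j+\alpha_j)=t_1+\dots+t_q.$$
\end{lemma}

\begin{proof}
There are $2q-1$ factors and $\dim X=2q-2$, so the integral is linear in the $t_j$. Consider the coefficient of $t_k$. Each cell $j\neq k$ receives $\alpha_j$ from the second product. To reach its top degree, cell $k$ must receive a class from each adjacent factor of the first product. Moving away from $k$, every other inner cell must then receive a class from the adjacent factor on the side away from $k$. So exactly one term survives. It gives $\alpha^2$ or $\alpha\beta$ on each copy of $\Sigma$, and the class of a point on each $\PP^1$. Its integral is $1$.
\end{proof}

\section{Permanents in Gelfand-Tsetlin weight spaces}

\subsection{Proof of Theorem II}
We use an array depending only on $m$. Its columns are the pairs $(i,j)$ with $1\leq i\leq m$, $1\leq j\leq m+1$, in lexicographic order. Column $(i,j)$ has three cells $c_{ij},c'_{ij},c''_{ij}$. The bands are, in order:
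\begin{itemize}
\item for each $j$, a band of two-dimensional cells $c_{1j},\dots,c_{mj}$;
\item one band containing all the $c'_{ij}$, which are two-dimensional;
\item for each $i$, an adder $c''_{i1},\dots,c''_{i,m+1}$.
\end{itemize}
Thus $N=O(m^2)$ and $\ell(\pi)=O(m^4)$.

Given $A=(A_{ij})$, define $y\in W_{\rm cell}$ as follows. All $c_{ij}$ are on, the cell $c'_{ij}$ is on exactly when $A_{ij}=1$, and each adder carries its variety $X$. Let $\cK$ consist of the horizontal contacts in the bands of the first and third kinds, all contacts $(c'_{ij},c''_{ij})$, and the contacts $(c_{ij},c'_{ij})$ with $A_{ij}=1$. If $|A|$ is the number of ones in $A$, then
\begin{align*}
\dim X_y&=m(m+1)+|A|+2m^2,\\
|\cK|&=(m^2-1)+m^2+m(m+1)+|A|=\dim X_y-1.
\end{align*}

Write $h_{ij},h'_{ij},\alpha''_{ij}$ for the classes of the three cells of a column. If $A_{ij}=1$, this column contributes $(h_{ij}+h'_{ij})(h'_{ij}+\alpha''_{ij})$ to $e_\cK$, and integration over the middle cell gives $h_{ij}+\alpha''_{ij}$. If $A_{ij}=0$, it contributes $\alpha''_{ij}$. Integrating over the adders by Lemma \ref{adder}, we obtain
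$$\int_{X_y}h_{1k}\,e_\cK=\int_{(\PP^1)^{m(m+1)}}h_{1k}\prod_{j=1}^{m+1}\Delta_j\prod_{i=1}^m\Big(\sum_jA_{ij}h_{ij}\Big),$$
where $\Delta_j=\prod_{i<m}(h_{ij}+h_{i+1,j})$. The class $\Delta_j$ has codimension $m-1$ in the copy of $(\PP^1)^m$ belonging to band $j$, and $\int h_{ij}\Delta_j=1$ for every $i$. So each band must receive exactly one further factor. The terms that survive correspond to bijections $\sigma\colon\{1,\dots,m\}\to\{1,\dots,m+1\}\setminus\{k\}$ with all $A_{i\sigma(i)}=1$. Hence
\begin{equation}\label{permanent}
\int_{X_y}h_{1k}\,e_\cK=\per A^{(k)}.
\end{equation}
One of these numbers is nonzero. So $e_\cK H^*(X_y)$ has a basis consisting of $e_\cK$ and the class $\omega$ of a point.

Choose two steps $I_1,I_2$ with $Y(1,(I_1,I_2))\simeq X_y$, as described above for adders, such that $I_1$ moves the lines in all two-dimensional cells that are on. Let $\bI$ consist of $I_1,I_2$ followed by $\bI(\cK)$. Then $Y(1,\bI)=Y(y,\bI(\cK))$. Apply Proposition \ref{realization} to $\bI$ and $x=w_\circ\pi$, and call the resulting weight and tableau $\mu^{(m)}$ and $L_A$. The weight does not depend on $A$, and $n=N+\ell(\pi)+5$. By Proposition \ref{fibre} with $u=1$,
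$$M(L_A)\simeq\C e_\cK\oplus\C\omega.$$
Let $a_j=2m(j-1)+1$, the position of the first basis vector of $c_{1j}$. Then $\eta_{N+1,a_j}$ is multiplication by $\pm h_{1j}$, with sign independent of $j$. By \eqref{permanent} it equals $\per A^{(j)}\cdot\nu$, where $\nu(e_\cK)=\pm\omega$ and $\nu(\omega)=0$. \qed

\subsection{Proof of Theorem III}
Let $A$ be as in Theorem II and put $L=L_A$. Apply Lemma \ref{blocks} with $k=N$. By Proposition \ref{realization}, the maps $P_i,Q_i$, $1\leq i\leq N$, are given by $2\times2$ blocks of the matrices of $E_{N,N+1}$ and $E_{N+1,N}$. The operators $\eta_{ka}$ with $k\leq N$ vanish, and so does $\eta_{N+1,N+1}$. Any product of two of the others is zero, as they are commuting nilpotent operators on a plane. Therefore
$$1-\frac{Q_iP_i}{\varphi_i(L)}=\sum_{j=1}^N\frac{\eta_{N+1,j}}{l_{Ni}-l_{N+1,j}}\qquad(1\leq i\leq N).$$
The matrix of this linear system is a Cauchy matrix, so it is invertible. Thus $8N$ matrix coefficients determine the matrices of all $\eta_{N+1,j}$ in the chosen basis. By Theorem II, comparing a nonzero entry gives the ratios of the numbers $\per A^{(j)}$.

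Now let $Z$ be an $m\times m$ matrix with entries $0,1$. By a matching algorithm, we either find that $\per Z=0$ or permute the columns so that the diagonal entries are $1$. Let $Z_k$ be the leading $k\times k$ submatrix, $\rho_k=\per Z_k>0$ and $\rho_0=1$. Let $A_k$ be the block diagonal matrix $Z_k\oplus1_{m-k}$ with the $k$-th unit vector appended as a last column. Then
\begin{equation}\label{telescope}
\per A_k^{(m+1)}=\rho_k,\qquad\per A_k^{(k)}=\rho_{k-1}.
\end{equation}
We can therefore compute each $\rho_k/\rho_{k-1}$, and their product is $\per Z$.

For rational coefficients this is a polynomial time reduction, and the permanent of $0/1$ matrices is \#P-hard \cite{Va}. Circuits of polynomial size for the coefficients would give such circuits for every problem in NP. This collapses the polynomial hierarchy \cite{KaL}. \qed

\begin{remark}
Basis vectors may be labelled by combinatorial objects instead of numbers. If the labels for a given tableau have polynomial size and are recognizable in polynomial time, the two labels needed for each space can be found with an NP oracle. Polynomial time formulas would then give $\mathrm P^{\#\mathrm P}=\mathrm P^{\mathrm{NP}}$, and the hierarchy would again collapse, by \cite{To}.
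\end{remark}

Theorem II also rules out a counting formula for eigenvectors of elements of $\Gamma$. The argument by equality tests follows \cite{CP}. Let $c_{ks}=\sum E_{i_1i_2}\cdots E_{i_si_1}$, summed over $i_1,\dots,i_s\leq k$, be the standard generators of $\Gamma$.

\begin{corollary}
Given $\lambda$, $L$ and a rational linear combination $\gamma$ of the $c_{ks}$, consider the number of linearly independent eigenvectors of $\gamma$ in $V(\lambda)(L)$. This function is not in \#P unless the polynomial hierarchy collapses to NP.
\end{corollary}

\begin{proof}
Take $L=L_{A_k}$ with $A_k$ as above. The differentials of $c_{N+1,1},\dots,c_{N+1,N+1}$ are linearly independent at $L$. They are computable in polynomial time from the formula for the eigenvalues of $c_{ks}$ in \cite[\S3]{FRZ}. So for given integers $\sigma,\tau$ we can find $\gamma$ with nilpotent part $\sigma\eta_{N+1,a_{m+1}}-\tau\eta_{N+1,a_k}$. By \eqref{telescope}, it has two independent eigenvectors exactly when $\sigma\rho_k=\tau\rho_{k-1}$. If the function were in \#P, this equality would have a certificate of polynomial size. We could then guess and verify $\rho_1,\dots,\rho_m$, so that $\mathrm P^{\#\mathrm P}\subset\mathrm{NP}$. Apply \cite{To}.
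\end{proof}

\section{Supports of simple modules}

To encode a formula we need bands that offer a choice between two truth values. Take a band with three two-dimensional cells, so that $W_{\rm band}=S_6$ and $W_{\rm cell}=\langle s_1,s_3,s_5\rangle$. In one-line notation put
$$u_*=462513,\qquad w_*=u_*s_1s_3s_5=645231.$$
Then $u_*$ is minimal in its coset. Let $b_*$ be the product of the $b_s$ along a reduced expression of $w_*$, multiplied on the right by $b_{s_2}b_{s_4}$.

\begin{lemma}\label{switch}
\begin{itemize}
\item[(i)] Suppose that $b_z$ occurs in $b_*$, that $u_*\leq z$, and that every left descent of $z$ is a left descent of $w_*$. Then $z=u_*y$ with $y\in\{1,s_1,s_5,s_1s_5,s_3\}$.
\item[(ii)] For $z=u_*s_1s_5$ and $z=u_*s_3$, the element $b_z$ occurs in $b_*$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The longest element of $zW_{\rm cell}$ is at least $w_*=654321\cdot s_2s_4$. So it is one of $645231$, $654231$, $645321$, $654321$. In the last three cases, $5$ precedes $4$ in $z$, or $3$ precedes $2$. This gives a left descent that $w_*$ does not have. Hence $z=u_*y$ with $y\in W_{\rm cell}$.

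Since $b_{s_2}$ and $b_{s_4}$ commute, \eqref{KL} shows that $z$ has right descents $s_2$ and $s_4$. If $y$ involves $s_1$ and $s_3$, then $z$ begins with $6452$ and has no descent $s_2$. If $y$ involves $s_3$ and $s_5$, then $z$ ends with $5231$ and has no descent $s_4$.

(ii) By positivity it is enough to consider $b_{w_*}b_{s_2}b_{s_4}$. We have $w_*s_2>w_*$, and $w_*$ covers $465231$ and $642531$. Both have descent $s_2$, so both occur in $b_{w_*}b_{s_2}$. The second is $u_*s_1s_5$. It has descent $s_4$, so it survives multiplication by $b_{s_4}$. The first does not have descent $s_4$, and it covers $465213=u_*s_3$, which does. So $u_*s_3$ occurs as well.
\end{proof}

\subsection{Proof of Theorem I}
Start with the list of all clauses on three distinct variables out of $m$. As in \cite{Tov}, replace the occurrences of each variable $\xi$ by new variables $\xi_1,\dots,\xi_t$, and add the clauses $\neg\xi_s\vee\xi_{s+1}$, with $s$ taken modulo $t$. Each new variable occurs exactly three times, and with both signs. After negating some of them, we may assume that each occurs twice positively and once negatively. Call the resulting set of clauses $\Phi_m$. Given $\psi$, let $\Psi\subset\Phi_m$ consist of all clauses with two literals and the clauses coming from $\psi$. Then $\Psi$ is satisfiable if and only if $\psi$ is.

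We build an array from $\Phi_m$. It has a column for each occurrence of a variable. The three columns of a variable are ordered positive, negative, positive. The first bands correspond to the variables, and each has a two-dimensional cell in the three columns of its variable. They are followed by one adder for each clause, with a cell in the column of each of its literals. So every column has two cells, and $N=O(m^3)$. Let $u$ be $u_*$ on each variable band and trivial on the adders, and put $x=uw_\circ\pi$.

Let $\cK$ consist of the horizontal contacts in the adders of the clauses of $\Psi$, together with the vertical contacts in the columns of these clauses. Let $\bI_0$ be a sequence of steps which spells the word defining $b_*$ in each variable band and produces the variety $X$ in each adder. Let $\bI$ be $\bI_0$ followed by $\bI(\cK)$. Apply Proposition \ref{realization} to $x$ and $\bI$ to obtain $\lambda^{(m)}$ and $L_\psi$. Neither $x$ nor the number of steps depends on $\psi$, so the weight depends only on $m$.

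The complex $K(1,\bI_0)$ is a sum of shifts of complexes $\IC_z$. The elements $z\in W_{\rm band}$ that appear are those whose component in each variable band occurs in $b_*$, and whose component in each adder is the one defining $X$. By base change, $K(1,\bI)$ is the corresponding sum of shifts of the $K(z,\bI(\cK))$. Thus $L_\psi$ is in the support of $V(\lambda^{(m)})$ if and only if $\Mult_xK(z,\bI(\cK))\neq0$ for one of these $z$.

By Proposition \ref{fibre}(i) and Lemma \ref{switch}(i), only elements $z=uy$ can contribute, and in no variable band are a positive and a negative cell both on. For such $z$, Proposition \ref{fibre}(ii) shows that the multiplicity space is nonzero exactly when $e_\cK\neq0$ in $H^*(X_y)$.

The class $e_\cK$ is a product of classes indexed by the clauses of $\Psi$, and these involve disjoint sets of cells. So it is nonzero exactly when each factor is. The factor of a clause with $q$ literals is the integrand of Lemma \ref{adder}, with $t_j$ the class $h$ of the variable cell in the $j$-th column of the clause. If one of these cells is on, the factor is nonzero by that lemma. If all are off, it is a class of codimension $2q-1$ on a variety of dimension $2q-2$, and it vanishes.

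Suppose that $L_\psi$ is in the support. Then for some $z$ as above, each clause of $\Psi$ has a literal whose cell is on. These literals are consistent, so $\Psi$ is satisfiable. Conversely, given a satisfying assignment, take the component $u_*s_1s_5$ for each true variable and $u_*s_3$ for each false one. This $z$ appears in $K(1,\bI_0)$ by Lemma \ref{switch}(ii). The cells of all true literals are on, so $e_\cK\neq0$ and $L_\psi$ is in the support. \qed

\medskip
Circuits of polynomial size for these supports would decide satisfiability. By \cite{KaL} this gives the consequence stated after Theorem I.

\end{document}
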